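\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dispersion for steplike potentials]
{A short proof of the dispersive estimate for the\\
1D Schr\"odinger equation with a steplike potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the estimate
  \begin{equation*}
    \|P_{ac}u(t)\|_{L^{\infty}(\R)}\le C|t|^{-1/2}\|u(0)\|_{L^{1}(\R)},
  \end{equation*}
  due to D'Ancona and Selberg, for the equation
  \begin{equation*}
    iu_{t}-u_{xx}+V_{0}(x)u+V(x)u=0,
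  \end{equation*}
  in which $V_{0}$ takes one real value on each half line. Low and high
  energies are treated together. The argument needs only
  $(1+|x|)V\in L^{1}$ in place of $(1+x^{2})V\in L^{1}$, and allows a
  resonance at the bottom of the continuous spectrum.
\end{abstract}

\subjclass[2020]{35J10, 35Q41, 34L25}
\keywords{Schr\"odinger equation, steplike potentials, dispersive
estimate, Wiener's lemma}
\maketitle

\section{Introduction}\label{sec:intro}

A solution of the free Schr\"odinger equation on $\R^{n}$ obeys the
\emph{dispersive estimate}
\begin{equation*}
  \|u(t)\|_{L^{\infty}}\le (4\pi|t|)^{-n/2}\|u(0)\|_{L^{1}}.
\end{equation*}
Since Strichartz estimates and much of the nonlinear theory rest on this
inequality, one wants to know which perturbations of the equation
preserve it.

For decaying potentials $V$ in dimension $n\ge3$ the subject goes back to
Journ\'e, Soffer and Sogge \cite{JSS}. On the line, after the work of
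Weder \cite{Weder} and of Artbazar and Yajima \cite{AY}, Goldberg and
Schlag \cite{GS} obtained the estimate for $(1+x^{2})V\in L^{1}$, and for
$(1+|x|)V\in L^{1}$ in the absence of a zero energy resonance. Egorova,
Kopylova, Marchenko and Teschl \cite{EKMT} removed the last restriction,
by showing that the scattering matrix lies in the Wiener algebra.

This note concerns \emph{steplike potentials}
\begin{equation*}
  Q=V_{0}+V,\qquad
  V_{0}(x)=V_{\pm}\quad\text{for }\pm x>0,
\end{equation*}
where $V_{\pm}$ are real constants and $V\in L^{1}(\R)$ is real valued.
Reflecting $x$ if necessary, we take $V_{-}\le V_{+}$. For the scattering
theory of such potentials see \cite{BF,DaSi,CK,Aktosun,EGLT}, and for a
nonlinear problem see \cite{FV}. The solution of
\begin{equation*}
  iu_{t}-u_{xx}+Q(x)u=0,\qquad u(0)=f
\end{equation*}
is $u=e^{itH}f$, where $H=-d^{2}/dx^{2}+Q$ is the selfadjoint operator
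with form domain $H^{1}(\R)$. Let $P_{ac}$ be the projection on its
absolutely continuous subspace.

D'Ancona and Selberg \cite{DS} proved the dispersive estimate for
$e^{itH}P_{ac}$ when $(1+x^{2})V\in L^{1}$, and we know of no other proof
for $V_{-}<V_{+}$. They first analyse the explicit kernel of the case
$V=0$. High energies are then handled by a Born series, and low energies
by bounds on the energy derivatives of the Jost solutions, together with a
theorem of Cohen and Kappeler \cite{CK} on their Wronskian. The longest
step is the study of an exponentially growing solution at energies between
$V_{-}$ and $V_{+}$. None of these steps is needed for the following
result, which contains theirs.

\begin{theorem}\label{the:main}
  Let $V$ be real valued with $(1+|x|)V\in L^{1}(\R)$. There is a
  constant $C$, depending only on the potential, such that
  \begin{equation}\label{eq:main}
    \|e^{itH}P_{ac}f\|_{L^{\infty}}\le C|t|^{-1/2}\|f\|_{L^{1}}
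    \qquad\text{for all $f\in L^{1}(\R)$, $t\neq0$.}
  \end{equation}
\end{theorem}

As usual, the operator is extended to $L^{1}$ from $L^{1}\cap L^{2}$ by
density.

In Section \ref{sec:model} we prove one oscillatory integral estimate, for
the plane waves of the pure step, and define a norm on amplitudes for which
this estimate persists. Section \ref{sec:general} shows that the Jost
solutions and the inverse of their Wronskian are controlled in this norm,
on the whole continuous spectrum at once. A resonance is dealt with by
integrating a single identity. The growing solution is avoided by
subtracting the Dirichlet Green function of a half line, which is real
between $V_{-}$ and $V_{+}$ and so does not contribute there. The Appendix
proves two elementary facts about the norm. Apart from textbook spectral
theory, the only result we quote is van der Corput's lemma.

Several ingredients are borrowed. The plan of placing the amplitude in a
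Banach algebra and applying Wiener's lemma comes from \cite{GS} and, in
the form closest to ours, from \cite{EKMT}. The changes of variable in
Lemma \ref{lem:vdc} are those of \cite{DS}, where reduction of order is
also used. Lemma \ref{lem:jost} is the classical iteration of \cite{DT},
run in a different norm, and the proof of Lemma \ref{lem:wiener} is
Newman's \cite{Newman}. Comparison with the solution at the threshold
energy is a familiar device in low energy scattering; see
\cite{Klaus,Aktosun,HMP}. What we add is an algebra that accommodates two
wave numbers, the short treatment of the resonant case in this algebra,
and the use made of the Dirichlet Green function.

\begin{remark}
  It was conjectured in \cite[Remark 1.1]{DS} that one moment of $V$
  suffices if a resonance is excluded. Theorem \ref{the:main} confirms
  this, with no spectral condition. For $V_{-}=V_{+}$ it recovers
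  \cite[Theorem 1.1]{EKMT}. There the resonant case relies on a lemma
  going back to Guseinov \cite{Guseinov}, proved by means of the
  Gelfand--Levitan--Marchenko equation; here formula \eqref{eq:key} takes
  its place.
\end{remark}

\section{Oscillatory integrals for $-d^{2}/dx^{2}+V_{0}$}\label{sec:model}

We write
\begin{equation*}
  J=[V_{-},+\infty),\qquad \delta=(V_{+}-V_{-})^{1/2},\qquad
  k_{\pm}=k_{\pm}(E)=(E-V_{\pm})^{1/2},
\end{equation*}
where $\im E\ge0$ and the roots are taken in the closed first quadrant.
The value $\delta=0$ is allowed, and will be needed even for a genuine
step. By a \emph{wave} we mean a function on $J$ of the form
\begin{equation*}
  w(E)=\one_{I}(E)\,e^{i(ak_{-}+bk_{+})},\qquad
  a,b\ge0,\quad I\subset J\ \text{an interval}.
\end{equation*}
Waves are bounded by $1$, and a product of waves is a wave.

\begin{lemma}\label{lem:vdc}
  There is an absolute constant $C_{0}$ such that, for all $a,b\ge0$,
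  $t\neq0$ and all bounded intervals $I\subset J$,
  \begin{equation*}
    \left|\int_{I}e^{itE}e^{i(ak_{-}+bk_{+})}\frac{dE}{k_{-}}\right|
    \le C_{0}|t|^{-1/2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} gives
  $|\int e^{i\Phi}\psi\,dk|\le C|t|^{-1/2}$, with $C$ absolute, whenever
  $\Phi,\psi$ are smooth real functions on a bounded open interval,
  $|\Phi''|\ge|t|$, and $\psi$ is monotone with $0\le\psi\le1$. Split $I$
  at $V_{+}$. Up to a constant factor of modulus $2$, each piece takes
  this form, with the following choices:
  \begin{equation*}
    \begin{array}{llll}
      E<V_{+}: & k=k_{-}, & \Phi=tk^{2}+ak,
        & \psi=e^{-b\sqrt{\delta^{2}-k^{2}}};\\[3pt]
      E>V_{+},\ t<0: & k=k_{-}, & \Phi=tk^{2}+ak+b\sqrt{k^{2}-\delta^{2}},
        & \psi=1;\\[3pt]
      E>V_{+},\ t>0: & k=k_{+}, & \Phi=tk^{2}+a\sqrt{k^{2}+\delta^{2}}+bk,
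        & \psi=k/\sqrt{k^{2}+\delta^{2}}.
    \end{array}
  \end{equation*}
  The root in $\Phi$ is concave in the second line and convex in the
  third, so $|\Phi''|\ge2|t|$ in all cases.
\end{proof}

We now measure a bounded function $h$ on $J$ by comparing it with waves.
Put
\begin{equation*}
  N(\phi)=\sup_{w\ \mathrm{wave}}\left|\int_{J}w\phi\,dE\right|,
  \qquad \phi\in L^{1}(J),
\end{equation*}
and let $\|h\|\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:norm}
  \left|\int_{J}h\phi\,dE\right|\le\|h\|\,N(\phi)
  \qquad\text{for all }\phi\in L^{1}(J).
\end{equation}
We denote by $BV$ the continuous functions of bounded variation on $J$.

\begin{lemma}\label{lem:norm}
  \begin{enumerate}
    \item[(i)] $\|w\|\le1$ for every wave,
    $\|h\|_{L^{\infty}}\le\|h\|$, and
    $\|h_{1}h_{2}\|\le\|h_{1}\|\,\|h_{2}\|$.
    \item[(ii)] If $h(E)=\int h_{s}(E)\,d\nu(s)$, with $h_{s}(E)$ jointly
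    measurable and $\|h_{s}\|\le c(s)$, then $\|h\|\le\int c\,d|\nu|$.
    \item[(iii)] $\|h\|\le|h(V_{-})|+\Var h$ for $h\in BV$.
    \item[(iv)] For all $t\neq0$ and all bounded intervals $I\subset J$,
    \begin{equation}\label{eq:osc}
      \left|\int_{I}e^{itE}\,\im h\,\frac{dE}{k_{-}}\right|
      \le C_{0}|t|^{-1/2}\|h\|.
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim in (i) is clear, and the second follows from
  $N(\phi)\le\|\phi\|_{L^{1}}$. Since $N(w\phi)\le N(\phi)$ for every wave
  $w$, we have $N(h_{2}\phi)\le\|h_{2}\|N(\phi)$, which gives the third.
  Part (ii) is Fubini's theorem, and (iii) follows from it because
  $h=h(V_{-})+\int_{J}\one_{[s,\infty)}\,dh(s)$. For (iv), take
  $\phi_{\pm}=\one_{I}e^{\pm itE}/k_{-}$. Then
  $N(\phi_{\pm})\le C_{0}|t|^{-1/2}$ by Lemma \ref{lem:vdc}, and the
  integral equals
  $\frac1{2i}\bigl(\int h\phi_{+}-\overline{\int h\phi_{-}}\bigr)$.
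\end{proof}

A Cauchy sequence for $\|\cdot\|$ converges uniformly, and \eqref{eq:norm}
passes to uniform limits. Hence
\begin{equation*}
  \B=\text{the closure of $BV$ with respect to $\|\cdot\|$}
\end{equation*}
is a unital Banach algebra of continuous functions on $J$, on which point
evaluations are continuous. Any rational function of $k_{-},k_{+}$ that is
bounded and continuous on $J$ lies in $BV$, since its real and imaginary
parts are piecewise algebraic, hence piecewise monotone. This applies to
\begin{equation}\label{eq:rational}
  \frac{1}{\epsilon-2ik_{\pm}}\ \ (\epsilon>0),\qquad
  \frac{1}{1+k_{-}},\qquad \frac{k_{\pm}}{1+k_{-}},\qquad
  k_{+}-k_{-},\qquad \frac{k_{-}}{k_{+}+i\delta},
\end{equation}
the last function being $1$ if $\delta=0$. In the Appendix we check that
$\B$ is stable under integration against $e^{2ik_{\pm}s}$ (Lemma
\ref{lem:fourier}) and under inversion of functions bounded away from zero
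(Lemma \ref{lem:wiener}).

\section{General steplike potentials}\label{sec:general}

From now on $(1+|x|)V\in L^{1}$. Primes denote derivatives in the space
variable, and we usually omit the argument $E$. Constants $c,C>0$ depend
only on $Q$.

\subsection{Jost solutions}

The functions
\begin{equation*}
  \sigma_{+}(x)=\int_{x}^{\infty}(s-x)|Q(s)-V_{+}|\,ds,\qquad
  \sigma_{-}(x)=\int_{-\infty}^{x}(x-s)|Q(s)-V_{-}|\,ds
\end{equation*}
are finite and monotone on $\R$, and $\sigma_{\pm}(x)\to0$ as
$x\to\pm\infty$.

\begin{lemma}\label{lem:jost}
  For $\im E\ge0$ the equation $-f''+Qf=Ef$ has solutions
  \begin{equation*}
    f_{\pm}(E,x)=e^{\pm ik_{\pm}x}m_{\pm}(E,x)
  \end{equation*}
  such that $m_{\pm},m_{\pm}'$ are continuous in $(E,x)$, and
  $m_{\pm}\to1$, $m'_{\pm}\to0$ as $x\to\pm\infty$. For real $E\le V_{+}$,
  $f_{+}$ is real. Restricted to $E\in J$, the maps $x\mapsto m_{\pm}(x)$
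  belong to $C^{1}(\R;\B)$, and
  \begin{equation}\label{eq:jost}
    \|m_{\pm}(x)-1\|\le\pm\int_{x}^{\pm\infty}\|m_{\pm}'(s)\|\,ds
    \le e^{\sigma_{\pm}(x)}-1.
  \end{equation}
\end{lemma}

\begin{proof}
  The two signs are treated alike, so we take $+$, drop it from the
  notation, and write $q=Q-V_{+}$. The equation for $m$ is
  \begin{equation}\label{eq:m}
    m''+2ikm'=qm.
  \end{equation}
  Set $m_{0}=1$ and, for $j\ge1$,
  \begin{equation*}
    p_{j}(x)=-\int_{0}^{\infty}e^{2iks}(qm_{j-1})(x+s)\,ds,\qquad
    m_{j}(x)=-\int_{x}^{\infty}p_{j}(s)\,ds.
  \end{equation*}
  Suppose that $m_{j-1}\in C(\R;\B)$ and
  $\|m_{j-1}\|\le\sigma^{j-1}/(j-1)!$. By Lemma \ref{lem:fourier} and the
  continuity of translations in $L^{1}$, we have $p_{j}\in C(\R;\B)$ and
  $\|p_{j}(x)\|\le\int_{x}^{\infty}|q|\sigma^{j-1}/(j-1)!$. Therefore
  \begin{equation*}
    \|m_{j}(x)\|\le\int_{x}^{\infty}\|p_{j}\|\,ds
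    \le\int_{x}^{\infty}(s-x)|q(s)|\frac{\sigma(s)^{j-1}}{(j-1)!}\,ds
    \le\frac{\sigma(x)^{j}}{j!}.
  \end{equation*}
  In the last step we used
  $\sigma(s)\le\tau(s):=\int_{s}^{\infty}(r-x)|q(r)|\,dr$, together with
  $\tau'(s)=-(s-x)|q(s)|$ and $\tau(x)=\sigma(x)$. By induction, the
  series $m=\sum m_{j}$ and $m'=\sum p_{j}$ converge in $\B$, uniformly on
  right half lines, and \eqref{eq:jost} holds. Moreover
  $m'(x)=-\int_{x}^{\infty}e^{2ik(s-x)}qm\,ds$, which gives \eqref{eq:m}
  and $m'\to0$.

  The same bounds hold with $|\cdot|$ in place of $\|\cdot\|$, uniformly
  for $\im E\ge0$. This extends $m$ and $m'$ continuously to such $E$.
  All terms are real when $k$ is purely imaginary.
\end{proof}

Moving the step changes $V$ by a bounded function of compact support, so
our hypothesis is invariant under translations of $Q$. We place the origin
so that $\sigma_{+}(0)\le1/3$, and then fix $\ell\ge0$ with
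$\sigma_{-}(-\ell)\le1/3$. Since $e^{1/3}-1<1/2$, \eqref{eq:jost} and the
Neumann series give
\begin{equation}\label{eq:bounds}
  \begin{aligned}
    &\|m_{+}(x)\|\le C\quad(x\ge-\ell), &\qquad
    &\|1/m_{+}(x)\|\le2\quad(x\ge0),\\
    &\|m_{-}(x)\|\le C\quad(x\le0), &
    &\|1/m_{-}(x)\|\le2\quad(x\le-\ell).
  \end{aligned}
\end{equation}

\subsection{The Wronskian}

Let $W[f,g]=fg'-f'g$ and $W=W(E)=W[f_{+},f_{-}]$.

\begin{lemma}\label{lem:wronskian}
  $W$ does not vanish on $(V_{-},\infty)$, and $k_{-}/W$ extends to an
  element of $\B$.
\end{lemma}

\begin{proof}
  For $E\in J$ the quantity $\im(\overline{f_{\pm}}f_{\pm}')$ does not
  depend on $x$. Letting $x\to\pm\infty$ we find that it equals
  $\pm\re k_{\pm}$. Hence
  \begin{equation*}
    -\im\bigl(W\,\overline{f_{+}f_{-}}\bigr)
    =k_{-}|f_{+}|^{2}+\re k_{+}\,|f_{-}|^{2}\ge k_{-}|f_{+}|^{2}.
  \end{equation*}
  At $x=0$ we have $|f_{+}|\ge1/2$ and $|f_{-}|\le C$ by
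  \eqref{eq:bounds}, so
  \begin{equation}\label{eq:lower}
    |W|\ge ck_{-}\qquad\text{on }J.
  \end{equation}

  \emph{Generic case: $W(V_{-})\neq0$.} Evaluating at $x=0$,
  \begin{equation*}
    W=m_{+}m_{-}'-m_{+}'m_{-}-i(k_{+}+k_{-})m_{+}m_{-},
  \end{equation*}
  so $W/(1+k_{-})\in\B$ by \eqref{eq:rational}. This function is bounded
  away from zero: near $V_{-}$ by continuity, and elsewhere by
  \eqref{eq:lower}. By Lemma \ref{lem:wiener} its inverse is in $\B$, and
  it remains to multiply by $k_{-}/(1+k_{-})$.

  \emph{Exceptional case: $W(V_{-})=0$.} The solutions
  $g_{\pm}=f_{\pm}(V_{-},\cdot)$ now satisfy $g_{+}=\gamma g_{-}$ for a
  constant $\gamma$, and expanding the Wronskians gives
  \begin{equation}\label{eq:three}
    g_{+}W=f_{-}W[f_{+},g_{+}]-\gamma f_{+}W[f_{-},g_{-}].
  \end{equation}
  We claim that $W[f_{\pm},g_{\pm}](0)\in k_{-}\B$. For the sign $+$,
  write $m=m_{+}$ and $k=k_{+}$, and let $n$ and $\kappa=i\delta$ be their
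  values at $E=V_{-}$. Equation \eqref{eq:m} for $m$ and for $n$ yields
  \begin{equation*}
    \bigl(e^{2i\kappa x}(mn'-m'n)\bigr)'=2i(k-\kappa)e^{2i\kappa x}m'n.
  \end{equation*}
  Integrate over $(0,\infty)$. As
  $W[f_{+},g_{+}]=mn'-m'n-i(k-\kappa)mn$ at $x=0$, we obtain
  \begin{equation}\label{eq:key}
    W[f_{+},g_{+}](0)=-i(k-\kappa)
    \left(m(0)n(0)+2\int_{0}^{\infty}e^{2i\kappa x}n(x)m'(x)\,dx\right).
  \end{equation}
  The bracket is in $\B$, because $e^{2i\kappa x}n(x)$ is a bounded scalar
  function and $\int_{0}^{\infty}\|m'\|<\infty$. Also
  $k-\kappa=k_{-}^{2}/(k_{+}+i\delta)\in k_{-}\B$ by \eqref{eq:rational}.
  For the sign $-$ the same computation applies on $(-\infty,0)$, with
  $k=k_{-}$ and $\kappa=0$. This proves the claim.

  Since $g_{+}(0)\neq0$, \eqref{eq:three} at $x=0$ shows that $W=k_{-}h$
  with $h\in\B$. By \eqref{eq:lower} we have $|h|\ge c$, and Lemma
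  \ref{lem:wiener} gives $k_{-}/W=1/h\in\B$.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}

We use three standard facts, for which see \cite[Chapters 3, 6, 9]{Teschl}.
First, the spectrum of $H$ below $V_{-}$ is discrete, since $V$ is a
relatively form compact perturbation of $-d^{2}/dx^{2}+V_{0}\ge V_{-}$.
Second, for $\im E>0$ the kernel of $(H-E)^{-1}$ is
\begin{equation*}
  G(x,y)=G(y,x)=\frac{f_{+}(x)f_{-}(y)}{W},\qquad y\le x.
\end{equation*}
By Lemmas \ref{lem:jost} and \ref{lem:wronskian}, $G$ extends to
$E\in(V_{-},\infty)$, continuously in $(E,x,y)$. Third, Stone's formula
then shows that the spectrum in $(V_{-},\infty)$ is purely absolutely
continuous, and that for a compact interval $I\subset(V_{-},\infty)$ the
operator $e^{itH}\one_{I}(H)$ has kernel
$\frac1\pi\int_{I}e^{itE}\im G(x,y)\,dE$.

In particular $\one_{I}(H)\to P_{ac}$ strongly as $I$ increases to
$(V_{-},\infty)$. Testing against $C_{c}(\R)$, we see that \eqref{eq:main}
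follows from
\begin{equation}\label{eq:goal}
  \left|\int_{I}e^{itE}\im G(x,y)\,dE\right|\le C|t|^{-1/2}
  \qquad\text{uniformly in $I$ and $y\le x$.}
\end{equation}
By \eqref{eq:osc}, any summand $F$ of $G$ with $\|k_{-}F\|\le C$
contributes at most $C|t|^{-1/2}$. The following three cases cover all
$y\le x$.

\subsubsection{First case: $y\le0$ and $x\ge-\ell$.}
We have
\begin{equation*}
  k_{-}G(x,y)=e^{i(k_{+}x-k_{-}y)}\,m_{+}(x)\,m_{-}(y)\,\frac{k_{-}}{W}.
\end{equation*}
If $x\ge0$, the exponential is a wave. If $-\ell\le x<0$, it is the wave
$e^{ik_{-}(x-y)}$ times $e^{i(k_{+}-k_{-})x}$. The latter has norm at most
$C$ by Lemma \ref{lem:norm}(iii), since $k_{+}-k_{-}\in BV$. Thus
$\|k_{-}G(x,y)\|\le C$ by \eqref{eq:bounds} and Lemma
\ref{lem:wronskian}.

\subsubsection{Second case: $0\le y\le x$.}
On $[0,\infty)$ the solution $f_{+}$ has no zeros, and
$(f_{-}/f_{+})'=W/f_{+}^{2}$. Integrating from $0$ to $y$,
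\begin{equation*}
  G(x,y)=\frac{f_{+}(x)f_{+}(y)}{f_{+}(0)^{2}}\,G(0,0)+\Gamma,\qquad
  \Gamma=f_{+}(x)f_{+}(y)\int_{0}^{y}\frac{ds}{f_{+}(s)^{2}}.
\end{equation*}
The coefficient of $G(0,0)$ is the wave $e^{ik_{+}(x+y)}$ times
$m_{+}(x)m_{+}(y)/m_{+}(0)^{2}$, so it has norm at most $C$. Since
$\|k_{-}G(0,0)\|\le C$ by the first case, this term is settled.

The term $\Gamma$ is the Dirichlet Green function of the half line
$(0,\infty)$. It is real for $E\le V_{+}$, so only $I\cap[V_{+},\infty)$
matters for its contribution to \eqref{eq:goal}. Moreover, $\Gamma$
depends only on the restriction of $Q$ to $(0,\infty)$. To estimate its
contribution we may therefore replace $Q$ by the constant $V_{+}$ on
$(-\infty,0)$, and so assume that $V_{-}=V_{+}$ and $k_{-}=k_{+}=k$. The
norm is now the one defined by these equal thresholds. The bounds
\eqref{eq:jost} and \eqref{eq:bounds} for $m=m_{+}$ on $[0,\infty)$ still
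hold, because $\sigma_{+}(0)$ has not changed.

Writing $\Gamma=m(x)m(y)\int_{0}^{y}e^{ik(x+y-2s)}m(s)^{-2}ds$ and
integrating by parts, we get
\begin{equation}\label{eq:parts}
  -2ik\Gamma=m(x)m(y)\left(
  \frac{e^{ik(x-y)}}{m(y)^{2}}-\frac{e^{ik(x+y)}}{m(0)^{2}}
  +2\int_{0}^{y}e^{ik(x+y-2s)}\frac{m'(s)}{m(s)^{3}}\,ds\right).
\end{equation}
Every exponential here is a wave, since $0\le s\le y\le x$, and
$\int_{0}^{\infty}\|m'\|\le1/2$. Lemma \ref{lem:norm}(i),(ii) gives
$\|k\Gamma\|\le C$, and \eqref{eq:osc} applies.

\subsubsection{Third case: $y\le x\le-\ell$.}
Now $(f_{+}/f_{-})'=-W/f_{-}^{2}$ on $(-\infty,-\ell]$, and so
\begin{equation*}
  G(x,y)=\frac{f_{-}(x)f_{-}(y)}{f_{-}(-\ell)^{2}}\,G(-\ell,-\ell)
  +f_{-}(x)f_{-}(y)\int_{x}^{-\ell}\frac{ds}{f_{-}(s)^{2}}.
\end{equation*}
The exponentials that occur are $e^{ik_{-}(2s-x-y)}$ with
$x\le s\le-\ell$, and these are waves. The first case covers
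$G(-\ell,-\ell)$. In the last term, integration by parts as in
\eqref{eq:parts} absorbs one factor $k_{-}$. Hence \eqref{eq:jost} and
\eqref{eq:bounds} give $\|k_{-}G(x,y)\|\le C$ directly.

This proves \eqref{eq:goal}, and with it Theorem \ref{the:main}.\qed

\appendix
\section{Two lemmas on the algebra $\B$}\label{sec:appendix}

\begin{lemma}\label{lem:fourier}
  Let $k=k_{+}$ or $k=k_{-}$, and let $g\in L^{1}((0,\infty);\B)$. Then
  the function
  \begin{equation*}
    h(E)=\int_{0}^{\infty}e^{2ik(E)s}g(s)(E)\,ds
  \end{equation*}
  belongs to $\B$, and $\|h\|\le\int_{0}^{\infty}\|g(s)\|\,ds$.
\end{lemma}

\begin{proof}
  The inequality follows from Lemma \ref{lem:norm}(i),(ii). It therefore
  suffices to prove $h\in\B$ for a family of $g$ with dense linear span.
  The exponentials $e^{-\epsilon s}$, $\epsilon>0$, span a dense subspace
  of $L^{1}(0,\infty)$, so we may take $g(s)=e^{-\epsilon s}g_{0}$ with
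  $g_{0}\in\B$. Then $h=g_{0}/(\epsilon-2ik)\in\B$ by
  \eqref{eq:rational}.
\end{proof}

\begin{lemma}\label{lem:wiener}
  If $h\in\B$ and $|h|\ge c>0$ on $J$, then $1/h\in\B$.
\end{lemma}

\begin{proof}
  By scaling we may assume $c=3$. Choose $g\in BV$ with $\|h-g\|\le1$.
  Then $|g|\ge2$, so that $\Var(g^{-j})\le j2^{-j-1}\Var g$. Lemma
  \ref{lem:norm}(iii) gives $\|g^{-j}\|\le2^{-j}(1+j\Var g)$.
  Consequently the series $\sum_{j\ge1}(g-h)^{j-1}g^{-j}$ converges in
  $\B$, and its sum is $1/h$.
\end{proof}

\end{document}
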